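\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{The sign and the growth of the Welschinger invariants of $\CP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14P05, 14N10; Secondary 14N35, 05A16}
\keywords{Real enumerative geometry, Welschinger invariants, WDVV equations}

\begin{abstract}
We prove that, in every large odd degree $d$, the Welschinger invariant of $\CP^3$ with $l$ pairs of conjugate points has constant sign up to a threshold $l\sim\vartheta d$, where $0.9<\vartheta<0.94$, and alternates beyond it. This is the rule suggested by Brugall\'e and Georgieva. We also find the growth of these invariants for every proportion of conjugate points.
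\end{abstract}
\maketitle

Let $W(d,l)$ be Welschinger's signed count \cite{Wel2} of real rational curves of degree $d$ in $\CP^3$ through $2d-2l$ real points and $l$ pairs of conjugate points, with the sign convention of \cite{BG}. It vanishes for even $d$. For odd $d$ it can be computed from pencils of quadrics \cite{BG} or from WDVV-type relations \cite{GZ,CZ,ST}. All these formulas contain terms of both signs. Brugall\'e and Mikhalkin \cite{BM} found the sign and the logarithmic growth of $W(d,0)$. For arbitrary $l$, Brugall\'e and Georgieva \cite[Section 5]{BG} suggested from their tables that $(-1)^{(d-1)/2}W(d,l)$ is positive up to some threshold in $l$ and alternates afterwards, and they asked what governs this sign. The same pattern had been observed for the plane in \cite{Bru}. We prove this rule in large degree and locate the threshold.

\begin{thmintro}\label{thm:sign}
There are constants $\vartheta\in(0.9,0.94)$ and $c_0>0$ with the following property. For every sufficiently large odd $d$, there is an integer $l_d=\vartheta d+c_0\log d+O(1)$ such that
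$$\operatorname{sign}W(d,l)=\begin{cases}(-1)^{(d-1)/2}&\text{if }0\le l<l_d,\\ (-1)^{l+1}&\text{if }l_d\le l\le d-1.\end{cases}$$
\end{thmintro}

The threshold is also visible in the size of the invariants.

\begin{thmintro}\label{thm:size}
There is a continuous function $\Psi$ on $[0,1]$ such that, uniformly for odd $d\to\infty$ and $0\le l\le d-1$,
$$\log\frac{|W(d,l)|}{(2d-2l)!\,l!}=d\,\Psi(l/d)+O(\log d),$$
with at most one exceptional value of $l$ in each degree. The function $\Psi$ is strictly concave on $[0,\vartheta]$ and affine on $[\vartheta,1]$, and its derivative jumps upwards at $\vartheta$.
\end{thmintro}

Apart from that one value of $l$, every generic real configuration therefore lies on at least $d^{2d-l}e^{-O(d)}$ real rational curves of degree $d$. To our knowledge, no lower bound of this kind had been published for $l$ proportional to $d$.\\

The proof writes $W(d,l)$ as a contour integral. We first invert the generating series, which turns the open WDVV equations into a linear system. The link between these equations and inverse functions of periods goes back to Dubrovin's superpotential \cite{Dub} and to Alcolado; see \cite{Alm}. We then find two ways of rewriting this system with non-negative coefficients. The first controls a saddle point, which gives the constant sign. The second controls the dominant singularity of the \emph{complex} Gromov-Witten potential, which gives the alternating sign. The analogous singularity for $\CP^2$ was studied in \cite{DI,Guz}. At the threshold the two contributions have the same size.

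Comparing them requires numerical estimates on one ordinary differential equation. We reduce these, with explicit error bounds, to evaluations of four polynomials of degree 10 and to two quadratures. The evaluations were made in ordinary decimal arithmetic, and we display the data and the margins.\\

Section \ref{sec:wdvv} derives the formula for $W(d,l)$. Section \ref{sec:closed} continues the complex potential beyond its disc of convergence, and Section \ref{sec:pos} establishes the two positivity properties. The theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:comments} contains examples and comments.

\section{Welschinger invariants and WDVV equations}\label{sec:wdvv}

\subsection{The open equations}
Let $t_i$ be the coordinate of the $i$-th power of the hyperplane class, and let
$$F=\tfrac12t_0^2t_3+t_0t_1t_2+\tfrac16t_1^3+\Phi(t_1,t_2,t_3)$$
be the Gromov-Witten potential of $\CP^3$. Subscripts denote derivatives. We use the following results of Solomon and Tukachinsky (\cite[Theorem 3 and its corollary]{ST} and \cite{ST2}); see also \cite{CZ}.

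The open potential $\Omega(t_0,\dots,t_3,x)$ of $(\CP^3,\RP^3)$ satisfies $\Omega_0=-x$ and
\begin{equation}\label{eq:open}
\Omega_{ij}\Omega_{xx}-\Omega_{ix}\Omega_{jx}=\sum_{e=0}^3F_{i,j,3-e}\,\Omega_{ex}.
\end{equation}
Both $\Phi$ and $\Omega$ have degree $0$ when $t_0,e^{t_1},t_2,t_3,x$ have degrees $1,4,-1,-2,-1$. Finally,
$$\Omega|_{t_0=t_2=0}=2\sum_{d,l}W'(d,l)\,e^{dt_1/2}\frac{x^{2d-2l}}{(2d-2l)!}\frac{(-t_3/2)^l}{l!},$$
where $W'(d,l)=\pm W(d,l)$ for $l<d$. We choose the spin structure so that $W'(1,0)=1$. Since signs are our subject, we check that this fixes all of them.

\begin{lemma}\label{lem:mod4}
For odd $d$ and $l<d$, one has $W'(d,l)=W(d,l)$, and this number is odd.
\end{lemma}
\begin{proof}
By \cite[Corollary 5.3]{BG} and \cite[Corollary 1.5]{GZ}, $W(d,l)\equiv(-1)^{(d-1)/2}$ modulo 4. It suffices to prove the same for $W'$.

Put $Q=e^{t_1/2}$, $\tau=-t_3/2$, $\partial=Q\partial_Q$, $\omega=\frac12\Omega|_{t_0=t_2=0}$, and $[i,j]=\omega_{ij}\omega_{xx}-\omega_{ix}\omega_{jx}$. Equation \eqref{eq:open} gives
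\begin{gather*}
[\partial,\partial]=(1+\Phi_{111})\Omega_{2x}-\Phi_{113},\\
[\tau,\tau]=\Phi_{133}\Omega_{2x}-\Phi_{333},\qquad [\partial,\tau]=\Phi_{133}-\Phi_{113}\Omega_{2x}.
\end{gather*}
The first equation determines $\Omega_{2x}$. At order $Q^{d+1}$, the second determines $W'(d,l)$ for $l\ge2$ from lower degrees, and the third determines $W'(d,l)$ from $W'(d,l+1)$. The third also gives $W'(1,1)=1$. In divided powers of $x$ and $\tau$ no division occurs, so the solution is unique modulo 4.

Modulo 4 we have $\Phi_{111}=\Phi_{333}=0$, $\Phi_{113}=2\tau Q^2$, and $\Phi_{133}=Q^2$. Since $\binom{2i}{2j}\equiv\binom ij$, the map $x^{2j}/(2j)!\mapsto X^j/j!$ is a ring homomorphism modulo 4. It sends $U_{xx}$ to $U_X$ and $U_xV_x$ to $2XU_XV_X$. For $Z=Q(X+\tau)$ one has $\sin Z\cos Z\equiv Z$, $\sin^2Z\equiv Z^2$, and $2Z^2\equiv0$. Hence $\omega=\sin Z$, $\Omega_{2x}=-QZ$ solves the three equations modulo 4.
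\end{proof}

\subsection{The closed equations}
Restrict $\alpha=\Phi_{13}$, $\beta=\Phi_{22}$, and $\gamma=\Phi_{33}$ to $t_1=t_2=0$, and write $t=t_3$. These series begin with $t$, $t$, and $1$. Homogeneity and the associativity of the quantum product give
$$2\alpha_t=t\gamma_t+2\gamma,\qquad \beta_t=\alpha_t+\tfrac14\beta(t\alpha)_t,\qquad 2\gamma_t=\alpha\beta_t-\beta\alpha_t.$$
We shall use the following power series in $\e=-t^2/4$:
\begin{gather*}
a=-\frac{t\alpha}4,\quad \Gamma=1+a,\quad v=\frac1{1+t\beta/4},\quad f=\sqrt{\gamma-\alpha^2/4},\quad G=\e vf^2,\\
u=v-1,\quad C=v\Gamma^2-1-G,\quad J=2av-C,\\
E=C+2J,\quad K=u+J=G-a^2v.
\end{gather*}
A dot denotes $t\partial_t=2\e\partial_\e$. The equations above become
\begin{equation}\label{eq:closed}
\Gamma\dot a=a+G,\qquad \Gamma\dot v=v(2u+J),\qquad \dot f=uf,
\end{equation}
and they imply
\begin{equation}\label{eq:closed2}
\frac{\dot G}G=2v+\frac{\dot v}v,\quad \dot C=2vC+\frac{2G-C-C^2}\Gamma,\quad \dot C+\dot J=v(C+J+2K).
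\end{equation}

\subsection{A linear system}
Let $\xi(y)=y+\cdots$ and $q(y)$ be the unique odd power series such that
\begin{equation}\label{eq:lin}
\begin{aligned}
(1-Gy^2)q'&=Gyq+v\xi'+\tfrac12v\Gamma y\xi'',\\
(1-y^2)\xi''&=y\xi'-\xi-2\Gamma yq'+2(1-a)q.
\end{aligned}
\end{equation}
Write the inverse of $\xi(y)$ as $y=\sum_{m\ge0}y_m\xi^{2m+1}$. Each $y_m$ is a polynomial in $a,v,G$.

\begin{prop}\label{prop:formula}
If $d=2n+1$ and $m=d-1-l\ge0$, then
$$(-1)^nW(d,l)=4^{-m}(2m+1)!\,l!\;I(n,m),\qquad\text{where } I(n,m)=[\e^n](fy_m).$$
\end{prop}
\begin{proof}
Define $P(t_0,\dots,t_3)$ by $\Omega_x=0$ at $x=P/2$, and let $U$ be the value of $-2\Omega$ there. Then $U_0=P$, and \eqref{eq:open} reads $U_{ij}=\sum_eF_{i,j,3-e}P_e$. Hence $P_{ij}=\sum_eF_{i,j,3-e}P_{0e}$. Moreover $P$ has degree $-1$. We differentiate the Euler identity and restrict to $t_1=t_2=0$. With a prime denoting $\partial/\partial t_0$, this gives
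\begin{align*}
2tP_3&=4P_1+(t_0P)', & 4P_2'&=-(t_0P_1)'-2\alpha P'',\\
4P_3'&=-t_0P_2'-2\beta P_1', & t_0P_3'-P_3&=-2\alpha P_2'-4\gamma P''.
\end{align*}
Eliminate $P_2'$ and $P_3$, and substitute
$$t_0=f\sqrt{-8t}\,y,\qquad P=\sqrt{-8t}\,\xi,\qquad -2P_1=\sqrt{-8t}\,q.$$
The result is \eqref{eq:lin}. The terms of lowest order give $t\partial_t\log P'(0)=-u$, so $P'(0)=1/f$ and $\xi=y+\cdots$. It remains to compare coefficients in
$$t_0=\sum_{d,l}4^{-m}W'(d,l)\frac{P^{2m+1}}{(2m+1)!}\frac{(-t/2)^l}{l!}.\qedhere$$
\end{proof}
For later use, the equation $P_{33}=\alpha_tP_2'+\gamma_tP''$ can be written as
\begin{equation}\label{eq:P33}
P_{33}=-\tfrac14\alpha_t(t_0P_1)'+(f^2)_tP''.
\end{equation}

\section{Continuation of the complex potential}\label{sec:closed}

\subsection{A uniformising variable}
Define $\theta$ by $C=2\sqrt G\sin\theta$, and put $w=\theta^2/2=\e/2+\cdots$. Put also
$$\sigma=\sqrt v,\quad p=1/\sigma,\quad g=p\Gamma,\quad k=p^2(1+C/2),\quad \eta=p^2\sqrt G\cos\theta.$$
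Then $k=p^2+\eta\tan\theta$ and $g^2=k^2+\eta^2$. From \eqref{eq:closed} and \eqref{eq:closed2} we get
$$pg\,\dot p=pk-g,\qquad pg\,\dot g=p^2g+k(g-2p),\qquad pg\,\dot k=p^2k+g(g-2p).$$
It follows that $pg\,\dot\eta=p^2\eta$ and $pg\,\dot\theta=\eta$. With $D=w\partial_w$ and $Y=\eta/\theta$, this becomes
\begin{equation}\label{eq:w}
(2D+1)Y=p^2,\quad 2YDp=pk-g,\quad 2YDg=p^2g+k(g-2p),
\end{equation}
where $k=p^2+Y\theta\tan\theta$. We write
$$\e=2we^{L},\qquad \Lambda=D\log\e=1+DL=pg/Y.$$

\begin{lemma}\label{lem:pos}
The series $\log\sigma$, $u/\sigma$, $C/\sigma$, $J/\sigma$, $G/\sigma^2$ have non-negative coefficients in $w$. They begin with $w+\frac13w^2+\frac8{15}w^3+\frac{18}{35}w^4$, $2w$, $4w$, $\frac83w^2$, $2w$, respectively.
\end{lemma}
\begin{proof}
Here a prime denotes $\partial_\theta$. Put $\psi=\sigma'/\sigma=(\Gamma-k)/\eta$ and $\iota=pa/\eta$. Differentiation gives
\begin{equation}\label{eq:iota}
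(\sigma\iota)'=v\sec^2\theta,\qquad \psi'=v\sec^2\theta-\iota^2.
\end{equation}
So the functions $r_\pm=\sigma\tan\theta\pm\iota$ satisfy
$$\sigma'=\psi\sigma,\quad \psi'=\sigma^2+r_+r_-,\quad r_-'=\psi r_+,\quad r_+'=2\sigma\sec^2\theta+\psi r_-.$$
This system and its initial values are non-negative, so its solution has non-negative coefficients. The same holds for $\sigma\eta$, since $(\sigma\eta)''=(\psi'+\psi^2)\sigma\eta$. The lemma now follows from $u=2\sigma\sinh\log\sigma$ and
\begin{equation}\label{eq:CJG}
C=2v\eta\tan\theta,\qquad J=2v\eta\int_0^\theta u\sec^2\theta\,d\theta,\qquad G=v^2\eta^2\sec^2\theta.\qedhere
\end{equation}
\end{proof}

\subsection{Estimates on the disc $|w|\le0.6$}
The first two equations in \eqref{eq:w} and the relation $g^2=k^2+2wY^2$ determine all Taylor coefficients recursively. A tilde denotes the exact Taylor polynomial of degree 10; see Table \ref{tab1}. We use the norm $\|U\|=\sum|U_j|\,0.6^j$.

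\begin{table}[ht]
$$\begin{array}{|c|r|r|r|r|}\hline
j&p_j&Y_j&g_j&\Lambda_j\\\hline
0&1&1&1&1\\
1&-1&-0.6667&1&0.6667\\
2&0.1667&0.2667&-0.5&-1.1556\\
3&-0.3667&-0.1524&1.1222&0.6265\\
4&-0.0504&0.0734&-0.1552&-1.0238\\
5&-0.1676&-0.0324&0.6587&-0.0759\\
6&-0.0775&0.0229&0.1040&-0.8106\\
7&-0.0973&-0.0039&0.3967&-0.4591\\
8&-0.0672&0.0094&0.1884&-0.7250\\
9&-0.0657&0.0023&0.2728&-0.6054\\
10&-0.0527&0.0053&0.1934&-0.6844\\\hline
\end{array}$$
\caption{}\label{tab1}
\end{table}

\begin{lemma}\label{lem:approx}
The remainders $\delta p=p-\tilde p$, etc., satisfy
$$\|D\delta Y\|\le0.003,\quad \|D\delta p\|\le0.012,\quad \|D\delta g\|\le0.04,\quad \|D\delta\Lambda\|\le0.2.$$
\end{lemma}
\begin{proof}
Substituting $\tilde Y,\tilde p,\tilde g$ in \eqref{eq:w} leaves residuals of order $w^{11}$, with norms below $0.0015$, $0.006$, and $0.03$. One has $\|\tilde p\|<1.77$ and $\|1/\tilde Y\|<1.5$. Put $T=\theta\tan\theta$. The coefficients of $(\delta p,\delta g,\delta Y)$ in the last two linearised equations are
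\begin{gather*}
(3\tilde p^2+T\tilde Y,\ -1,\ T\tilde p-2D\tilde p),\\
(4\tilde p\tilde g-6\tilde p^2-2T\tilde Y,\ 2\tilde p^2+T\tilde Y,\ T(\tilde g-2\tilde p)-2D\tilde g).
\end{gather*}
After division by $\tilde Y$, their norms are below $(5.3,\,1.5,\,9)$ and $(11.2,\,3.4,\,19)$.

Regard \eqref{eq:w} as a fixed point problem for remainders of order $w^{11}$, in the box given by the first three bounds. There $\|\delta\|\le\|D\delta\|/11$, and the non-linear terms have norm below $0.0003$. The image of the box therefore satisfies
$$2\|D\delta Y\|<0.0058,\qquad 2\|D\delta p\|<0.0231,\qquad 2\|D\delta g\|<0.076,$$
and the map contracts the norm defined by the box by a factor below $0.7$. Its fixed point is our solution, because \eqref{eq:w} determines the coefficients of order at least 11 from the earlier ones.

Finally, $\|D(\tilde p\tilde g/\tilde Y-\tilde\Lambda)\|<0.07$. The remainders $\delta g,\delta p,\delta Y$ add at most $0.065$, $0.04$, $0.015$ to $\|D\delta\Lambda\|$.
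\end{proof}

The inequalities in this proof are strict, so the series converge on a slightly larger disc. Since $p$ and $Y$ do not vanish there, $L$, $f$, and all $y_m$ are holomorphic on $|w|\le0.6$, and $f\neq0$.

\begin{lemma}\label{lem:real}
On $(0,0.6]$ one has $C\ge2u$, $G\ge\max(u,u^2)$, and
$$\dot u\le2vu,\quad \dot C\le3vC,\quad \dot E\le3vE,\quad \dot G\le4vG,\quad \dot K\le4vK.$$
\end{lemma}
\begin{proof}
By \eqref{eq:iota}, $(1-k)/\eta=\psi-\sigma\iota\le0$, which means $C\ge2u$. Thus $G\ge C^2/4\ge u^2$, and also $G\ge K\ge u$. By \eqref{eq:CJG}, $J\le uC$. As $C+J=2av$, we get $C\ge2a$ and $J\le2au$. This gives the bounds on $\dot u$ and $\dot G$. Next,
$$C^2/2\le 2G=2u+2J+2a^2v\le C+C^2+avC.$$
Together with $C\le 2av$ and \eqref{eq:closed2}, this yields $vC\le\dot C\le3vC$. The last equation in \eqref{eq:closed2} now gives $\dot E\le v(C+6J+4u)\le3vE$ and $\dot K\le v(J+2K+2u)\le4vK$.
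\end{proof}

We next collect the numerical consequences of Lemma \ref{lem:approx}. On $|w|=\rho$ its bounds improve by the factor $(\rho/0.6)^{11}$. For $w=\rho e^{i\phi}$, write $\Delta U=U(\rho)-\Re U(w)$.

\begin{lemma}\label{lem:num}
\begin{enumerate}[(a)]
\item On $(0,0.6]$ one has $\Lambda>0$, $\e\le2.44w$, $u\ge1.45\e^{3/2}$, and $E\ge800w^5$. At $w=0.6$ one has $\e>1.45$, $7.9<v<8.1$, $\Gamma<4.9$, $E>99$, and $G<170$.
\item For $\rho\le0.6$ one has $\Delta\log\sigma-\frac32\Delta L\ge\frac1{10}\rho^3(1-\cos\phi)$. If $|\phi|\le\pi/2$, then also
$$\tfrac32v(\rho)\,\Delta L\le(1-\cos\phi)\left(\rho+\tfrac13\rho^2+\tfrac8{15}\rho^3\right).$$
\item On the segment $[0,0.6i]$ one has $\Re\Lambda\ge1$ and
$$|u|\le2|w|,\quad |C|\le4|w|,\quad |J|\le\tfrac83|w|^2,\quad |G|\le2|w|.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On the interval, $\tilde g\ge1$, $\tilde L\le0.197$, and $|\delta L|\le0.0017$. The bound on $u$ follows from $u\ge2w+\frac83w^2+3.7w^3$. At $w=0.4,\,0.45,\,0.5,\,0.55$, the values of $E/w^5$ are $978,\,873,\,870,\,983$ within $1\%$. Since $\log E$ is convex in $\log w$ by Lemma \ref{lem:pos}, extrapolation of secants gives $E\ge800w^5$. At $w=0.6$ we have $(\tilde p,\tilde Y,\tilde g,\tilde L)=(0.3528,\,0.6712,\,1.7166,\,0.1920)$.

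(b) Put $b=\cos\phi$. The coefficients $\Lambda_4,\dots,\Lambda_{10}$ are negative. So $\frac32\Delta L/(\rho(1-b))$ is at most
\begin{multline*}
1-1.733\rho(1+b)+0.314\rho^2(1+2b)^2-3\rho^3b^2(1+b)\\
+0.5\,(\rho/0.6)^{10}\min\left(1,\tfrac2{121(1-b)}\right).
\end{multline*}
By Lemma \ref{lem:pos}, the same quotient for $\Delta\log\sigma$ is at least $1+\frac23\rho(1+b)+\frac8{15}\rho^2(1+2b)^2$. Subtracting gives the first inequality.

Now let $b\ge0$. The sum of the first three terms is largest at $b=0$, and the fourth term absorbs the last one when $b\ge1/2$. The total is thus at most $1-1.73\rho+0.37\rho^2$. By Table \ref{tab1}, this is at most $p(\rho)^2(1+\frac13\rho+\frac8{15}\rho^2)=1-\frac53\rho+\frac65\rho^2-\cdots$. For instance, at $\rho=0.3,\,0.5,\,0.6$ the two sides are $0.51,\,0.23,\,0.10$ and $0.57,\,0.31,\,0.17$.

(c) For $w=ir$, Table \ref{tab1} gives
\begin{align*}
\Re\Lambda&=1+1.156r^2-1.02r^4+\cdots,& |p|^2&=1+0.667r^2-0.81r^4+\cdots,\\
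|Y|^2&=1-0.089r^2+0.01r^4+\cdots,& \left|\tfrac{1-p^2}{2w}\right|^2&=1-0.622r^2+0.20r^4+\cdots.
\end{align*}
For $r\le0.6$, the term in $r^2$ dominates the rest in each case. Now use \eqref{eq:CJG}, together with $|\sec\theta|\le1$ and $|\tan\theta|\le|\theta|$ for $\arg\theta=\pi/4$.
\end{proof}

Put $B=v(2-\Gamma)^2-1$. At $w=-0.57$ one finds
$$\tilde g=0.0006,\quad \tilde g_w=3.17,\quad \tilde p=1.6955,\quad \tilde Y=1.5055,\quad \tilde L=-0.6367.$$
Hence $g$ has a simple zero $w_c\in[-0.571,-0.5695]$. With a subscript $c$ for values at $w_c$, we have $\Gamma_c=0$ and
\begin{equation}\label{eq:c}
-\e_c\in[0.602,0.604],\quad B_c\in[0.387,0.394],\quad -G_c\in[0.117,0.1195].
\end{equation}
Let $\LL$ be the union of the arc $w=w_ce^{-i\phi}$, $0\le\phi\le\pi/2$, and the segment $[i|w_c|,0.6i]$. Put $c=1-\cos\phi$ on the arc and $c=1$ on the segment.

\begin{lemma}\label{lem:arc}
On $\LL$ one has
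\begin{gather*}
\log|\e/\e_c|\ge\frac{1.9c}{1+1.5c},\qquad |\Gamma|^2\le2.4c,\qquad \Re\Gamma\ge0,\\
\log|v/v_c|\le1.4c,\qquad \log|G/G_c|\le2.3c,\qquad \log|B/B_c|\le3c,
\end{gather*}
as well as $|u|,|K|\le1.1|\e|$, $\ |C|,|E|\le2.2|\e|$, and $|G|\le0.6|\e|$.
\end{lemma}
\begin{proof}
Divide the first six left-hand sides by $c$ and compute them from the polynomials of Table \ref{tab1}, using $\tilde g(w)-\tilde g(w_c)$ for $g$. This gives the explicit, slowly varying functions of $\phi$ listed in Table \ref{tab2}.

The last column bounds the effect of the remainders. For $\phi\le20^\circ$ it comes from Taylor's formula in $\phi$. Indeed, on the arc $|p|>1.07$, $|D\delta|\le0.59\|D\delta\|$, and $|D^2\delta|\le7.5\|D\delta\|$, while $D^2\delta L=D\delta\Lambda$. For larger $\phi$, the bound $|\delta|\le0.054\|D\delta\|$ gives smaller errors. In the first row they are below $0.0021/c$.

The values on the segment differ from those at $90^\circ$ by less than $0.1$, and $|\e|$ increases along it. The same evaluations bound $|u/\e|$, $|K/\e|$, $|C/\e|$, $|E/\e|$, $|G/\e|$ on $\LL$ by $1.09$, $1.02$, $1.5$, $1.3$, $0.53$.
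\end{proof}

\begin{table}[ht]
$$\begin{array}{|c|ccccccc|c|}\hline
\phi&0^\circ&15^\circ&30^\circ&45^\circ&60^\circ&75^\circ&90^\circ&\text{error}\\\hline
\log|\e/\e_c|/c&2.05&1.95&1.72&1.44&1.18&0.96&0.80&0.12\\
|\Gamma|^2/c&2.27&2.20&2.01&1.77&1.55&1.38&1.27&0.08\\
\Re\Gamma/c&1.5&1.5&1.4&1.2&1.0&0.9&0.8&0.3\\
\log|v/v_c|/c&1.23&1.22&1.17&1.10&1.03&0.96&0.92&0.13\\
\log|G/G_c|/c&1.93&1.93&1.89&1.84&1.79&1.76&1.76&0.3\\
\log|B/B_c|/c&0.9&0.9&0.9&0.9&0.9&0.9&0.9&1.5\\\hline
\end{array}$$
\caption{}\label{tab2}
\end{table}

\section{Two positivity properties}\label{sec:pos}

In this section we determine the growth of $y_m$ near the positive real axis and near $w_c$, and we bound it elsewhere.

\subsection{The positive axis}

\begin{prop}\label{prop:pos}
Each $y_m$ is a polynomial with non-negative coefficients in the six quantities $u,C,E,G,Gu,GK$. It is homogeneous of weight $m$ when these have weights $1,1,1,2,2,3$.
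\end{prop}
\begin{proof}
Put $U=\int_0^yyq\,dy$. Integrating \eqref{eq:lin} once gives
\begin{equation}\label{eq:S}
\begin{aligned}
S_1&:=(1-y^2)\xi'+2\Gamma yq=1-y\xi+4\textstyle\int_0^yq\,dy,\\
S_2&:=(1-Gy^2)q-\tfrac12v\Gamma y\xi'=\tfrac12v(1-a)\xi-GU.
\end{aligned}
\end{equation}
Define $z=y+\cdots$ by $y_z^2=1+Cy^2+Gy^4$. Solving \eqref{eq:S} for $\xi'$, and \eqref{eq:lin} for $\xi''$ and $q'$, one finds
\begin{gather*}
y_z^2\xi'=(1-Gy^2)S_1-2\Gamma yS_2,\qquad (qy_z)_z=vS_1-yS_2-\tfrac12v\Gamma y\xi,\\
\xi_{zz}=(Gy^2-1)\xi-GyS_1+2(1-a)S_2.
\end{gather*}
Now set
\begin{align*}
\Pi&=Gy_z\left(q-\tfrac12(y\xi)'\right),& X&=Gu(S_1-y\xi),\\
Z&=G\left(y(S_1-y\xi)-\xi+2(1-a)U\right),& M&=\tfrac16(Z-2GU).
\end{align*}
Using $v(1-a)^2-1=G-E$ and $a^2v=G-K$, the preceding identities become
\begin{equation}\label{eq:sys}
\begin{aligned}
y_{zz}&=Cy+2Gy^3, & \xi_{zz}&=-E\xi-Z,\\
Z_z&=Gy(y\xi)_z+8y\Pi,\qquad & \Pi_z&=X+2GKy\xi+9GyM,\\
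X_z&=4u\Pi, & M_z&=y\Pi.
\end{aligned}
\end{equation}
At $z=0$ we have $y_z=\xi_z=1$ and $X=Gu$, and the other unknowns vanish.

Take $\xi$ as the independent variable. The second equation becomes $z_{\xi\xi}=z_\xi^3(E\xi+Z)$, so the whole system has non-negative coefficients. It is homogeneous when $z,y,\xi$ have weight $-\frac12$ and $Z,M,\Pi,X$ have weights $\frac12,\frac12,\frac32,2$.
\end{proof}

\begin{lemma}\label{lem:fold}
Give the six quantities arbitrary non-negative values with $G,E>0$. Uniformly for complex values near these, one has
\begin{equation}\label{eq:asym}
y_m=A\,R^{-m}m^{-3/2}(1+O(1/m)),
\end{equation}
where $A$ and $R$ are holomorphic, and positive at the given values. If only $G$ is non-zero, then nearby $y_m$ is a sum of two such terms, whose values of $R$ are opposite at the given point.
\end{lemma}
\begin{proof}
The series $y(z)$ has non-negative coefficients and converges up to its first positive pole. The other equations of \eqref{eq:sys} are linear, so $\xi(z)$ converges on the same disc. While $\xi_z>0$ we have $Z\ge G\int y\xi\,dy$, which is not integrable in $z$ up to the pole. Hence $\xi_z$ has a first positive zero $z_*$ inside the disc, and this zero is simple.

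Put $R=\xi(z_*)^2$. By Pringsheim's theorem, $z(\xi)$ converges for $|\xi|^2\le R$, and there $|z|\le z_*$. Since $\xi_z^2=1-E\xi^2-2\int Z\,d\xi$, the only zeros of $\xi_z$ on this closed disc are at $\xi^2=R$. If only $G$ is non-zero, they are at $\xi^2=\pm R$.

Thus $y(\xi)$ extends to a larger disc, apart from square root branch points at these zeros. This persists under small perturbations, and singularity analysis \cite[Chapters VI and IX]{FS} gives the statement.
\end{proof}

We now view $R$ as a function of $w$ near $(0,0.6]$, and put $\kappa(w)=-d\log R/d\log\e$.

\begin{lemma}\label{lem:kappa}
On $(0,0.6]$ one has $R\le1/E$ and $0\le\kappa\le\frac32v$. At $w=0.6$ one has $\kappa\sqrt R>0.77$.
\end{lemma}
\begin{proof}
The first bound follows from the formula for $\xi_z^2$. Lemmas \ref{lem:pos} and \ref{lem:real} and Proposition \ref{prop:pos} give $0\le\dot y_m\le3mv\,y_m$, hence the second.

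The critical value $\sqrt{-8tR}$ of $P$ has $t$-derivative $P_3$. So the Euler identity gives $\kappa\sqrt R=q(z_*)$. At $z_*$ we have $2\Gamma yq=S_1\ge X/(Gu)\ge1+2uz_*^2$. Moreover $z_*\le\pi/(2\sqrt E)$ by Sturm comparison, and $y\le G^{-1/4}\tan(G^{1/4}z)$ because $C\le2\sqrt G$. At $w=0.6$, the resulting lower bound for $q(z_*)$ is a decreasing function of $z_*\le0.1579$. By Lemma \ref{lem:num}(a), it is at least $1.344/(9.8\cdot0.1776)>0.77$.
\end{proof}

\subsection{The point $w_c$}

\begin{prop}\label{prop:neg}
One has $(-1)^my_m(w_c)>0$ for all $m$. Near $w_c$, the numbers $(-1)^my_m$ have an expansion of the form \eqref{eq:asym}, whose radius $R_c$ at $w_c$ satisfies $1.4<R_c<2.6$. Uniformly on $\LL$,
\begin{equation}\label{eq:left}
y_m=O\left(R_c^{-m}|\e/\e_c|^{5m}\right).
\end{equation}
\end{prop}
\begin{proof}
Put $s=\sqrt{1-Gy^2}$, $N=2pS_2/s$, and $V=\xi_z/s$. From \eqref{eq:S} we get $N_\xi=\sigma(2/s-\Gamma/s^3)$. System \eqref{eq:lin} has the first integral
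$$(1-y^2)\xi'^2+4\Gamma yq\xi'-4s^2q^2/v+\xi^2=1,$$
which says $V^2=1-\xi^2+N^2$.

Replace $\xi,y,q,N$ by $i\xi,iy,iq,iN$. This replaces $y_m$ by $(-1)^my_m$, and now $s^2=1+Gy^2$. Write $N=\sigma(2-\Gamma)\xi+N_1$, $\nu=j+\frac12$, and $c_j=4^{-j}\binom{2j}j$. Define $\varsigma$ by $d\xi=Vd\varsigma$. Then
\begin{equation}\label{eq:neg}
\begin{gathered}
\frac{dN_1}{d\xi}=2\sigma\sum_{j\ge1}c_j(1-\nu\Gamma)(-Gy^2)^j,\qquad y_{\varsigma\varsigma}=y\left(1-\frac{v\Gamma^2}{s^4}\right),\\
V^2=1+\xi^2-N^2=1-B\xi^2-2\sigma(2-\Gamma)\xi N_1-N_1^2.
\end{gathered}
\end{equation}

\medskip
{\bf Step 1: the solution at $w_c$.} Here $\Gamma=0$, $B>0$, and $G<0$. So $y=\sinh\varsigma$, $N$, and $1/V$ have non-negative coefficients in $\xi$, and the odd coefficients of $y$ are positive. With $b=2\sigma/s$, we have the linear system
$$\xi_\varsigma=V,\qquad N_\varsigma=bV,\qquad V_\varsigma=\xi-bN.$$
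Write $V=\cos\chi$ and $s=\cos\omega$. Since $(bN-\xi)^2\ge(b^2-1)(N^2-\xi^2)$, we have $\chi_\varsigma\ge\sqrt{b^2-1}$ while $V>0$. By \eqref{eq:c}, this gives
$$\chi\ge\chi_0(\omega):=\int_0^\omega\sqrt{\frac{0.387+\sin^2\omega}{0.1195+\sin^2\omega}}\,d\omega.$$
Now $\chi_0(1.17)\approx1.59>\pi/2$ and $\cos^2(1.17)>0.15$. So $V$ has a first zero, which is simple, and $s^2>0.15$ up to it. The argument of Lemma \ref{lem:fold}, with $\varsigma$ in place of $z$, gives the expansion near $w_c$. It also gives $R_c\le1/B_c<2.6$. At the zero of $V$,
$$\frac{N_1}{2\sigma}\le\int_{\chi_0\le\pi/2}\frac{(1-\cos\omega)\cos\chi_0}{\sqrt{0.117+\sin^2\omega}}\,d\omega<0.118,$$
the integral being about $0.114$. Thus $(1.181\sqrt{R_c}+0.14)^2\ge1+R_c$, whence $R_c>1.4$.

\medskip
{\bf Step 2: a majorant on $\LL$.} Put $\lambda=\exp\frac{9.5c}{1+1.5c}$ and $\mu=\log\lambda-2.3c$. Then $\mu\ge1.5c$, and $\lambda\le|\e/\e_c|^5$ by Lemma \ref{lem:arc}. Expand the right-hand sides of \eqref{eq:neg} and replace the parameters by their absolute values. This majorises $y(\xi)$ coefficientwise. After replacing $\xi,y$ by $\xi/\sqrt\lambda,\,y/\sqrt\lambda$, the majorant solves
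\begin{gather*}
\frac{dN_1}{d\xi}=2\sigma_c\sum_{j\ge1}c_je_j(|G_c|y^2)^j,\qquad V^2=1-\frac{|B|}\lambda\xi^2-4\sigma_ce_0\xi N_1-N_1^2,\\
(Vy_\xi)^2=1+\frac{y^2}\lambda\left(1+\frac{|v\Gamma^2|}{1-|G|y^2/\lambda}\right).
\end{gather*}
Here, again by Lemma \ref{lem:arc},
$$e_j=|\sigma/\sigma_c|\,|G/G_c|^j\,|1-\nu\Gamma|\,\lambda^{-\nu}\le e^{-\nu\mu}\sqrt{1+2.4c\nu^2}.$$

We claim that the solution $(y,N_1)$ of Step 1 is a supersolution of the integrated form of this monotone real system on $[0,\sqrt{R_c})$. We have $|B|\le\lambda B_c$, $e_0\le1$, $|G|\le\lambda|G_c|$, and $1+|v\Gamma^2|/0.15\le1+5.6c\,e^{1.4c}\le\lambda$. It remains to check that
\begin{equation}\label{eq:abel}
\int_0^\xi\sum_{j\ge1}c_j(e_j-1)(|G_c|y^2)^j\,d\xi\le0.
\end{equation}
If $c\ge0.05$, then $\mu\ge\sqrt{0.6c}$. Since $\log(1+x^2)\le x$ for $x\ge 0$, all $e_j$ are then at most 1.

If $c\le0.05$, then $\mu\ge6.5c$ and $e_j-1\le e^{-\nu\mu}\nu(1.2c\nu-\mu)$. The function $d\xi/dy=V/\sqrt{1+y^2}$ is positive and decreasing. By integration by parts, it suffices to prove \eqref{eq:abel} with $dy$ in place of $d\xi$, for all upper limits. That integral is at most a positive multiple of $\sum_{j\ge1}c_j(1.2c\nu-\mu)x^j$, where $x=e^{-\mu}|G_c|y^2\le0.85$. This sum is non-positive, because
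$$\frac{\sum_{j\ge1}\nu c_jx^j}{\sum_{j\ge1}c_jx^j}=\frac12\left(1+\frac1{\sqrt{1-x}}+\frac1{1-x}\right)<5.2.$$

So the majorant exists on $[0,\sqrt{R_c})$ and is bounded by the solution of Step 1. By Pringsheim's theorem its series converges there, and \eqref{eq:left} follows.
\end{proof}

Near $w_c$, define a real coordinate $\zeta$, increasing with $w$, by $\e=\e_ce^{-\zeta^2}$. Put $\varphi_m=fy_m$.

\begin{lemma}\label{lem:local}
On a disc independent of $m\ge0$, one has
$$\log\frac{\varphi_m}{\varphi_m(w_c)}=b_2\zeta^2-b_3\zeta^3+O\left((m+1)\zeta^4\right).$$
Here $b_2=O(m+1)$ and $b_2\ge-5m-O(1)$, while $b_3/(m+1)$ lies between two positive constants. Both $b_2/m$ and $b_3/m$ converge as $m\to\infty$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:neg}, the left-hand side equals $-m\log(R/R_c)+O(1)$ on a fixed disc. The Taylor coefficients of $P,P_1,P_3$ in $t_0$ are holomorphic at $w_c$, so $\dot\varphi_m=-\zeta^{-1}\partial_\zeta\varphi_m$ is holomorphic too. Hence there is no linear term. The arc of $\LL$ is tangent to the imaginary $\zeta$-axis, so \eqref{eq:left} gives the lower bound on $b_2$.

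Since $t^2\alpha_t=4a-4\dot\Gamma$, Equation \eqref{eq:P33} shows that
$$\ddot\varphi_m-(m+1)f\,\dot\Gamma\,[\xi^{2m+2}](yq)$$
is holomorphic at $w_c$. Comparing the poles at $\zeta=0$ gives
$$b_3=\tfrac13(m+1)\,\Gamma_\zeta\,\frac{[\xi^{2m+2}](yq)}{y_m}\qquad\text{at }w_c.$$
Here $\Gamma_\zeta>0$, and the quotient is unchanged on passing to the variables of \eqref{eq:neg}. In those variables $q=\sigma N/(2s)=v\xi+\cdots$ has non-negative coefficients. So the quotient is at least $v_c$.
\end{proof}

\section{Proofs of Theorems \ref{thm:sign} and \ref{thm:size}}\label{sec:proof}

By Proposition \ref{prop:formula}, we have to estimate
$$I(n,m)=\frac1{2\pi i}\oint\varphi_m\,\e^{-n}\Lambda\,\frac{dw}w$$
as $n\to\infty$, uniformly in $\kappa=n/m\in[\frac12,\infty]$.

\subsection{The two exponents}
Lemma \ref{lem:pos} and Proposition \ref{prop:pos} give, on $|w|=\rho$,
\begin{equation}\label{eq:circle}
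|y_m(w)|\,|\e(w)|^{-\kappa m}\le y_m(\rho)\,\e(\rho)^{-\kappa m}\,e^{-m(\Delta\log\sigma-\kappa\Delta L)}.
\end{equation}
Take $\kappa=\kappa(\rho)$. By Lemmas \ref{lem:num}(b) and \ref{lem:kappa}, $\Delta\log\sigma-\kappa\Delta L$ is at least a positive multiple of $1-\cos\phi$ on the right half of the circle. If $\kappa\le\frac32$, this holds on the whole circle. Both bounds are locally uniform in $\rho>0$.

So the harmonic function $\kappa\log|\e|+\log|R|$ has a non-degenerate minimum at $\rho$ along the circle. It therefore has a non-degenerate maximum along the real axis, which means that $\kappa(\rho)$ has positive derivative. By Lemma \ref{lem:fold}, $R_0=\sqrt\e\,R$ is holomorphic and non-zero in $\tau=\sqrt\e$ at $0$. Thus $\kappa(\rho)$ increases from $\frac12$ to $\kappa_*=\kappa(0.6)$, and $7.6<\kappa_*<12.2$ by Lemma \ref{lem:kappa}. Put
$$H(\kappa)=\sup_{0<\rho\le0.6}\left(\kappa\log\e(\rho)+\log R(\rho)\right),\qquad H_c(\kappa)=\kappa\log|\e_c|+\log R_c.$$
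The function $H$ is strictly convex on $[\frac12,\kappa_*]$. For $\kappa>\frac12$, the supremum is attained where $\kappa(\rho)=\kappa$.

\begin{lemma}\label{lem:cross}
The function $H-H_c$ has a unique zero $\kappa_0$ in $[5,\kappa_*]$. Its derivative there is positive, and $5<\kappa_0<7.5$.
\end{lemma}
\begin{proof}
We have $e^{H(5)}\le2.44^5/800<0.602^5\cdot1.4<e^{H_c(5)}$. On the other hand, $\log(\e(0.6)/|\e_c|)>0.875$ and $R(0.6)>(0.77/12.2)^2$. Hence
$$H(7.5)-H_c(7.5)>7.5\cdot0.875+2\log(0.77/12.2)-\log2.6>0.$$
Convexity gives the rest.
\end{proof}

\subsection{The contour integral}
Fix $\kappa_1\in(5,\kappa_0)$.

\begin{prop}\label{prop:main}
For large $n$, one has $I(n,m)=I_++I_-$, where $I_-=0$ if $\kappa<\kappa_1$ and $I_+=0$ if $\kappa>\kappa_*$. In all other cases, the quotients
$$\frac{I_+}{m^{-3/2}(l+1)^{-1/2}e^{-mH(\kappa)}}\quad\text{and}\quad\frac{(-1)^{n+m+1}I_-}{(m+1)^{-1/2}n^{-5/2}R_c^{-m}|\e_c|^{-n}}$$
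lie between two positive constants. Near $\kappa_0$, they converge uniformly to continuous functions of $\kappa$.
\end{prop}
\begin{proof}
{\bf Case 1: $\kappa\le\frac12+\delta$, with $\delta$ small.} Here $I=[\tau^l](\tau^{-m}\varphi_m)$. By Lemma \ref{lem:fold}, near $\tau=0$,
$$\tau^{-m}\varphi_m=T_m(\tau)+(-1)^mT_m(-\tau),\quad T_m=A(\tau)R_0(\tau)^{-m}m^{-3/2}(1+O(1/m)),$$
with $T_m$ real and holomorphic, and $A(0)>0$. Since $l\equiv m$ modulo 2, we have $I=2[\tau^l]T_m$.

We claim that $R_0'(0)<0$. Divide each of the six quantities by $\tau$ raised to its weight. For $\tau>0$, none is smaller than at $\tau=0$, and $E/\tau\sim2\tau$. The formula $\xi_z^2=1-E\xi^2-2\int Z\,d\xi$ shows that $\xi_z^2$ drops by at least $\tau\xi^2$. At $\tau=0$, this function has finite slope at its zero. The claim follows.

For $l=0$ there is nothing more to prove. For $l\ge1$, integrate over $|\tau|=\tau_0$, where $\tau_0T_m'(\tau_0)=lT_m(\tau_0)$ and $\tau_0$ is of order $l/m$. Relative to its value at $\tau_0$, the integrand is $\exp\left(l(e^{i\phi}-1-i\phi)+O(l\tau_0\phi^2)\right)$. Thus
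$$I=2T_m(\tau_0)\tau_0^{-l}\,\frac{l^le^{-l}}{l!}\,(1+O(\tau_0)),$$
which is the required estimate.

\medskip
{\bf Case 2: $\frac12+\delta\le\kappa\le\frac32$.} Integrate over $|w|=\rho$, where $\kappa(\rho)=\kappa$. By \eqref{eq:asym} and \eqref{eq:circle}, Laplace's method gives $I\sim A_+(\kappa)m^{-2}e^{-mH(\kappa)}$, with $A_+$ continuous and positive.

\medskip
{\bf Case 3: $\frac32\le\kappa\le\kappa_*$.} Choose $\rho$ in the same way. The upper half of the contour follows $|w|=\rho$ from $\rho$ to $i\rho$, then the imaginary axis to $i|w_c|$, and then $\LL$ to $w_c$. The lower half is its conjugate. The right half circle contributes $A_+(\kappa)m^{-2}e^{-mH(\kappa)}(1+o(1))$, as in Case 2.

Let $w=ir$ with $r\ge\rho$. By Lemmas \ref{lem:pos} and \ref{lem:num}(c) and Proposition \ref{prop:pos}, $|y_m(w)|\le\lambda^my_m(\rho)$, where
$$\lambda=\frac{r(1+4r/3)}{\rho(1+4\rho/3)\,\sigma(\rho)}\le\frac{(r/\rho)^{3/2}}{\sigma(\rho)}.$$
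Moreover $|\e(ir)|\ge(r/\rho)|\e(i\rho)|$, because $\Re\Lambda\ge1$. Lemma \ref{lem:num}(b) gives $\sigma(\rho)|\e(i\rho)|^\kappa>\e(\rho)^\kappa$. So this part of the contour is exponentially smaller than $e^{-mH(\kappa)}$. The rest of the upper half lies in $\LL$.

Suppose first that $\kappa<\kappa_1$. On $\LL$, Lemmas \ref{lem:arc} and \ref{lem:real} and Proposition \ref{prop:pos} give
$$|y_m(w)|\le\left(1.1\,|\e(w)|/u(\rho')\right)^my_m(\rho')\qquad\text{for every }\rho'\in(0,0.6].$$
Take $\kappa(\rho')=\frac32$, and use $u(\rho')\ge1.45\e(\rho')^{3/2}$ and $|\e(w)|>0.6$. We find that $|y_m||\e|^{-3m/2}$ is exponentially smaller than $e^{-mH(3/2)}$. By \eqref{eq:left} and Lemma \ref{lem:cross}, the same holds with $\kappa_1$ in place of $\frac32$. Taking geometric means and using the convexity of $H$, it holds for all intermediate $\kappa$. So $\LL$ is negligible, and we put $I_+=I$.

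Suppose now that $\kappa\ge\kappa_1$. Let $I_-$ be the contribution of $\LL$ and its conjugate, and let $I_+$ be the rest. Since $n-5m\ge(1-5/\kappa_1)n$, Estimate \eqref{eq:left} shows that only a small neighbourhood of $w_c$ matters for $I_-$. By Lemma \ref{lem:local}, we can move the contour there to $\zeta=-ix$ with $x$ real. Then $d\log\e=2x\,dx$, so only the odd part of $\varphi_m$ contributes. Laplace's method gives, uniformly in $m$,
\begin{equation}\label{eq:minus}
I_-=-\frac3{4\sqrt\pi}\,b_3\,(n+b_2)^{-5/2}\,\varphi_m(w_c)\,\e_c^{-n}\,(1+o(1)).
\end{equation}
By Proposition \ref{prop:neg}, this has the stated sign and size.

\medskip
{\bf Case 4: $\kappa>\kappa_*$, including $m=0$.} Use the contour of Case 3 with $\rho=0.6$. Formula \eqref{eq:minus} still describes the contribution of its left part. On the right half circle, $|\e|>|\e_c|$ by Lemma \ref{lem:num}(b), and $|y_m||\e|^{-\kappa_*m}=O(e^{-mH(\kappa_*)})$. Since $H(\kappa_*)>H_c(\kappa_*)$, this half circle is negligible, exponentially in $n$. We put $I_-=I$.
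\end{proof}

\noindent{\bf\emph{Proof of Theorem \ref{thm:sign}.}}
Put $\vartheta=1-1/(2\kappa_0)$, which lies in $(0.9,0.94)$ by Lemma \ref{lem:cross}. Fix a large $d=2n+1$. Recall that $m=2n-l$, so $\kappa$ increases with $l$. The terms $I_+$ and $I_-$ contribute to $W(d,l)$ with the signs $(-1)^n$ and $(-1)^{l+1}$.

Outside a small fixed neighbourhood of $\kappa_0$, Proposition \ref{prop:main} shows that $I_+$ dominates for $\kappa<\kappa_0$ and that $I_-$ dominates for $\kappa>\kappa_0$. Inside it,
$$r(l):=|I_-|/I_+=A_0(\kappa)\,m^{-1}e^{m(H(\kappa)-H_c(\kappa))}(1+o(1)),$$
with $A_0$ continuous and positive. Since $H-\kappa H'=\log R(\rho)$, we get $r(l+1)/r(l)=R_c/R(\rho)+o(1)$. At the point $\rho_0$ corresponding to $\kappa_0$,
$$\log\left(R_c/R(\rho_0)\right)=\kappa_0(H-H_c)'(\kappa_0)>0.$$
Let $1/c_0$ be this number. Thus $r(l)$ increases geometrically in the neighbourhood. Let $l_d$ be the first $l$ with $r(l)>1$; the formula for $r$ gives $l_d=\vartheta d+c_0\log d+O(1)$. Since $W(d,l)\ne0$ by Lemma \ref{lem:mod4}, its sign is given by $I_+$ for $l<l_d$ and by $I_-$ for $l\ge l_d$.\hfill$\qed$\\

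\noindent{\bf\emph{Proof of Theorem \ref{thm:size}.}}
Since $r(l)$ increases geometrically, it stays away from 1 except for at most one $l$. For all other $l$, $|I|$ is comparable with $\max(I_+,|I_-|)$. Propositions \ref{prop:formula} and \ref{prop:main} then give the estimate, with
$$\Psi(x)=\begin{cases}-(1-x)\left(\log4+H\left(\frac1{2(1-x)}\right)\right)&\text{if }x\le\vartheta,\\[2pt] -(1-x)\log(4R_c)-\frac12\log|\e_c|&\text{if }x\ge\vartheta.\end{cases}$$
The properties of $\Psi$ follow from the strict convexity of $H$ and from Lemma \ref{lem:cross}.\hfill$\qed$

\section{Computations and further comments}\label{sec:comments}

The first polynomials of Proposition \ref{prop:pos} are
$$y_0=1,\qquad y_1=\frac{C+E}6,\qquad y_2=\frac{2(G+Gu)}{15}+\frac{(C+E)(C+9E)}{120}.$$
Proposition \ref{prop:formula} then gives $W(3,l)=-1$ for $l=0,1,2$, and $W(5,l)=17,9,5$ for $l=2,3,4$, as in \cite[Table 1]{BG}.

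A less careful computation, not used in the proofs, gives $R_c\approx1.59$, $\kappa_0\approx5.7$, and $\vartheta\approx0.91$. So the alternating range covers only about $9\%$ of the values of $l$. This is consistent with its late appearance in the tables of \cite{BG}, where the first change of sign is $W(17,16)<0$.

The coefficients of $a$ in $-\e$ all have the same sign, because they count complex curves. By Pringsheim's theorem, $|\e_c|$ is therefore its radius of convergence. In terms of the number $GW(d)$ of complex rational curves of degree $d$ through $2d$ points, this says
$$\limsup_{d\to\infty}\left(\frac{GW(d)}{(2d)!}\right)^{1/d}=\frac1{4|\e_c|}.$$
The singularity that fixes the growth of the complex invariants is thus the one that makes the real invariants alternate.

We have not made the lower bound on $d$ in Theorem \ref{thm:sign} explicit, so the rule of \cite{BG} remains unproved in finitely many degrees. We also do not know whether an exceptional value of $l$ really occurs in Theorem \ref{thm:size}.

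\end{document}
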